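\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Qbar}{\overline{\mathcal{Q}}}
\newcommand{\sQ}{\overline{\mathsf{Q}}}
\newcommand{\sM}{\overline{\mathsf{M}}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ve}{\varepsilon}
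\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dv}{div}

\title{A Torelli theorem for motivic invariants of stable maps and quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal complex projective variety of dimension at least two is determined up to isomorphism by the $\bbS_n$-equivariant Serre characteristics of its moduli spaces of stable maps. The equivariant virtual Betti numbers of these spaces already determine the variety up to conjugation by an automorphism of $\C$. Both statements also hold for $\ve$-stable quasimaps to a GIT quotient, for any presentation and any $\ve$. Indeed, we show that the Serre characteristics of the quasimap spaces in a given genus and degree determine those of the stable map spaces, by a procedure which does not depend on the target. The proof uses traces of long cycles to recover the Serre characteristics of all spaces of arrangements of curves, and pseudo-finite fields to pass from these to the Zariski topology.
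\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces of stable maps to a projective variety give rise to two kinds of invariants. For a smooth target, integrals over the virtual class give Gromov--Witten theory, which is unchanged when the target deforms. Cut-and-paste invariants of the spaces themselves give a motivic theory, computed in genus zero for projective spaces and Grassmannians in \cite{GP, Bag}. Kannan and Song \cite{KS} recently proved a motivic wall-crossing formula for Grassmannians, which shows that stable maps and quasimaps to these targets carry the same motivic information.

In this article we identify that information for every normal target of dimension at least two: it is the target itself.

By a \emph{target} $\X$ we mean one of the following.
\begin{enumerate}
\item An irreducible complex projective variety $X$ with an ample line bundle $L$. We set $\ve=\infty$ and write $\Qbar_{g,n}(\X,d)=\Mbar_{g,n}(X,d)$ for the space of stable maps of $L$-degree $d$.
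\item A presentation $X=W/\!\!/_\theta\, G$ of a smooth projective variety as in \cite[\S2.2]{CKM}, with a stability parameter $\ve\in\{0^+\}\cup\QQ_{>0}$. Here $L$ is the polarization induced by $\theta$, and $\Qbar_{g,n}(\X,d)$ is the space of $\ve$-stable quasimaps of $\theta$-degree $d$.
\end{enumerate}
For a variety or Deligne--Mumford stack $Y$ with an $\bbS_n$-action, let
\[ \e^{\bbS_n}(Y)=\sum_i(-1)^i[H^i_c(Y;\QQ)]\in K_0(\mathsf{MHS})\otimes\Lambda \]
be its equivariant Serre characteristic, where $\Lambda=\QQ[\![p_1,p_2,\ldots]\!]$ is the ring of symmetric functions. We set
\[ \sQ_{g,d}(\X)=\sum_{n\geq0}\e^{\bbS_n}\big(\Qbar_{g,n}(\X,d)\big),\qquad \sM_{g,d}(X)=\sum_{n\geq0}\e^{\bbS_n}\big(\Mbar_{g,n}(X,d)\big). \]
The virtual Poincar\'e polynomial $P_t$ sends a mixed Hodge structure $H$ to $\sum_k \dim(\mathrm{Gr}^W_kH)\,t^k$. Applied to these series, it retains only the equivariant virtual Betti numbers. An isomorphism $(X,L)\cong(X',L')$ will mean an isomorphism of varieties which identifies the numerical classes of $L$ and $L'$.

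\begin{mainthm}\label{thm:A}
Let $\X$ and $\X'$ be targets whose underlying varieties $X$ and $X'$ are normal of dimension at least two.
\begin{enumerate}
\item If $P_t(\sQ_{g,d}(\X))=P_t(\sQ_{g,d}(\X'))$ for all $g$ and $d$, then $(X',L')\cong(X,L)^\alpha$ for some field automorphism $\alpha$ of $\C$.
\item If $\sQ_{g,d}(\X)=\sQ_{g,d}(\X')$ for all $g$ and $d$, then $(X',L')\cong(X,L)$.
\end{enumerate}
\end{mainthm}

For stable maps the converses of both statements hold, since virtual Betti numbers are invariant under conjugation. Thus (1) gives a complete system of discrete invariants for $(X,L)$ as an abstract scheme, and (2) is a global Torelli theorem with no hypothesis on $H^*(X)$. For example, the virtual Betti numbers of the spaces of stable maps to $E\times\P^1$ decide whether the $j$-invariant of the elliptic curve $E$ is algebraic, and if so they determine its minimal polynomial. For smooth $X$ of dimension at least two, the motivic theory in particular determines the Gromov--Witten theory.

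The hypotheses of (1) cannot be dropped. For a smooth curve the moduli spaces are stratified by finite covers of configuration spaces and by moduli spaces of curves, and their virtual Betti numbers do not vary with the target. A variety and its seminormalization have the same series. Finally, topological Euler characteristics would not suffice, as they vanish for all abelian varieties of dimension at least two.

The two targets in Theorem \ref{thm:A} may have different presentations and stability parameters. This is possible because of the following form of wall-crossing.

\begin{mainthm}\label{thm:B}
Let $\X$ and $\X'$ be any targets, and fix $g$ and $d$. If $\sQ_{g,d}(\X)=\sQ_{g,d}(\X')$, then $\sM_{g,d}(X)=\sM_{g,d}(X')$. The same implication holds after applying $P_t$.
\end{mainthm}

In contrast with the formulas of \cite{KS, Zhou}, this uses no genus-zero input, no lower degrees and no knowledge of the presentation. The price is that $\sM_{g,d}$ is obtained as a limit of linear operations on $\sQ_{g,d}$, and not by a closed formula.

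The link between the series and the geometry of $X$ is given by arrangements of curves. Define the \emph{size} of a closed subset of $X$ of dimension at most one to be the degree of its one-dimensional part, together with the number of its isolated geometric points. An \emph{arrangement type} $\mathbf a$ assigns a size $\mathbf a(I)$ to each nonempty $I\subset\{1,\ldots,r\}$. Let $\Arr_{\mathbf a}(X)$ be the set of tuples of reduced curves $D_1,\ldots,D_r\subset X$ such that $\bigcap_{i\in I}D_i$ has size $\mathbf a(I)$ for all $I$. It is a constructible subset of a product of Chow varieties.

\begin{mainthm}\label{thm:C}
Let $\X$ and $\X'$ be any targets. If $\sQ_{g,d}(\X)=\sQ_{g,d}(\X')$ for all $g$ and $d$, then $\e(\Arr_{\mathbf a}(X))=\e(\Arr_{\mathbf a}(X'))$ for all $\mathbf a$. The same implication holds after applying $P_t$.
\end{mainthm}

\subsection{Outline of the proof}
There are four steps.
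\begin{enumerate}
\item The $\bbS_n$-actions let us integrate any polynomial in the Adams operations of the class of the source curve, with nodes and base points removed. Limits of such polynomials detect the components and the punctures of the curve. This allows us to discard base points and gives Theorem \ref{thm:B}.
\item We take traces of automorphisms which permute a long cycle of nodes. Their leading terms detect when two contracted components map to the same point of $X$. Contracted components can then be used to mark the fibers of a map from a smooth curve, which gives Theorem \ref{thm:C}.
\item Over a pseudo-finite field, the indicator function of a projection is a limit of polynomials in the class of the fiber. Hence Theorem \ref{thm:C} determines the first-order theory of the curves on $X$ over such a field. After an ultrapower we recover the Zariski topology, and then the scheme.
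\item To remove the conjugation, we place elliptic curves defined over the field of moduli of $X$ inside its Chow varieties.
\end{enumerate}

\subsection{Context and related work}
The enumerative wall-crossing formula for GIT quotients is due in general to Zhou \cite{Zhou}, and its motivic analogue for Grassmannians is the main theorem of \cite{KS}. Sums over graphs with an automorphism, and the removal of rational tails by plethysm, go back to Getzler--Kapranov \cite{GK} and Getzler--Pandharipande \cite{GP}. Vakil \cite{Vak} showed that spaces of stable maps have arbitrary singularities, and Belkale--Brosnan \cite{BB} showed that incidence varieties have essentially arbitrary motives. These results concern the complexity of individual strata. The difficulty in Theorem \ref{thm:C} is that only the sum over all strata is given.

That counting maps into a finite structure determines it is a theorem of Lov\'asz \cite{Lov}, and step (3) is a motivic version of this idea. It builds on the Galois stratifications of Fried--Sacerdote \cite{FS}, and on the virtual motives of definable sets introduced by Denef--Loeser \cite{DL} and made relative by Nicaise \cite{Nic}. The passage from topology to schemes is the reconstruction theorem of Koll\'ar--Lieblich--Olsson--Sawin \cite{KLOS1, KLOS2}, which is an essential input here; see \cite{CO} for a model-theoretic extension. Topaz \cite{Top} proved a general Torelli theorem of a different kind, recovering a function field from the mixed Hodge structure on its first cohomology and data from the cup product.

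\subsection{Plan of the paper}
We set up motivic functions in \S\ref{sec:functions}. Theorem \ref{thm:B} is proved in \S\ref{sec:graphs} and Theorem \ref{thm:C} in \S\ref{sec:arr}. The two parts of Theorem \ref{thm:A} are proved in \S\ref{sec:zariski} and \S\ref{sec:hodge}.

\section{Motivic functions}\label{sec:functions}

\subsection{The weight filtration}
Stacks are Deligne--Mumford and of finite type over $\C$. Let $K(S)$ be the Grothendieck ring of mixed Hodge modules on $S$ \cite{Sai, Tub}. In order to take traces of automorphisms, we extend the coefficients of the modules to $\overline\QQ$ and tensor the ring with $\overline\QQ$. This does not affect equalities between Serre characteristics. Put $R=K(\operatorname{Spec}\C)$, and let $\bbL\in R$ be the class of the affine line. For $\pi:Y\to S$ we write $[Y]=\pi_!1$, and $\int_S$ denotes the pushforward to $R$.

The ring $K(S)$ is spanned by polarizable variations of Hodge structure on smooth locally closed substacks. Their exterior powers $\lambda^i$ define Adams operations $\psi_k$, which we extend $\overline\QQ$-linearly. Write $f=O(w)$ if $f$ is a combination of variations of weight at most $w$. Then $O(w)O(w')=O(w+w')$ and $\psi_kO(w)=O(kw)$. If the fibers of $\pi$ have dimension at most $e$, then
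\begin{equation}\label{eq:top}
\pi_!\,O(w)=O(w+2e),\qquad [Y]=\bbL^e[\Pi]+O(2e-1),
\end{equation}
where $\Pi$ is the constructible family of sets of $e$-dimensional components of the fibers. Limits are taken in the completion as $w\to-\infty$. There $c\bbL^e+O(2e-1)$ is invertible for any constant $c\neq0$.

\subsection{Traces}
Let $\gamma$ generate a finite cyclic group acting on $S$. For an equivariant class $f\in K([S/\langle\gamma\rangle])$, let $\int_{S,\gamma}f\in R$ be the trace of $\gamma$ on its compactly supported cohomology. We use three standard facts.
\begin{itemize}
\item[(T1)] If $\gamma$ permutes the strata of a stratification, only the invariant strata contribute to the trace.
\item[(T2)] Let $Y\to S$ be equivariant and let $\sigma\in\bbS_n$ have $a_k$ cycles of length $k$. The trace of $\sigma$ on the class of the fiber power $Y^n_S$ is $\prod_k(\psi_k[Y])^{a_k}$. If an automorphism $\iota$ of $Y/S$ is inserted in a cycle, then $[Y]$ is replaced in that factor by the trace of $\iota$ on $[Y]$. The trace of $\sigma$ on $[\Conf_n(Y/S)]$ is $c_\sigma[Y]$, where \cite{Get}
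\[ c_\sigma(f)=\prod_k\prod_{i=0}^{a_k-1}\big(N_k(f)-ki\big),\qquad N_k(f)=\sum_{j\mid k}\mu(k/j)\,\psi_jf. \]
\item[(T3)] A torsor under a smooth group scheme $G\to S$ with connected fibers has class $[G]$, also equivariantly, because translations act trivially on cohomology.
\end{itemize}
A \emph{$\psi$-polynomial} in $f$ is a rational polynomial in the $\psi_kf$. The $c_\sigma$, for $\sigma$ up to conjugacy, form a basis of the $\psi$-polynomials. Those for which $\sigma$ has a $k$-cycle span the ideal generated by $N_k$.

\subsection{Artin functions}
An \emph{Artin function} is a rational combination of $\QQ$-local systems with finite monodromy, placed in weight zero, on locally closed substacks. On a suitable stratification it is given by class functions on finite groups. So an Artin function $\theta$ has finitely many values, and $\xi(\theta)$ is an Artin function for any map $\xi:\QQ\to\QQ$.

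\begin{lem}\label{lem:hensel}
For any $\xi:\Z\to\QQ$ there are polynomials $P_N\in\QQ[x]$ such that $P_N(f)\to\xi(\theta)$ whenever $f=\theta+O(-1)$ and $\theta$ is an integer-valued Artin function.
\end{lem}
\begin{proof}
Choose $P_N\equiv\xi(a)$ modulo $(x-a)^N$ for all integers $|a|\leq N$. After multiplication by the indicator of $\theta=a$ we have $f-a=O(-1)$, hence $P_N(f)=\xi(a)+O(-N)$.
\end{proof}

\subsection{Matched expressions}
Fix targets $\X$ and $\X'$ for the rest of the paper, and let $\rho$ be either the identity of $R$ or $P_t$. An expression with values in the completion of $R$, defined for both targets, is \emph{matched} if its two values have the same image under $\rho$. It is \emph{universal} if it does not involve the target. Matched expressions include the universal ones, and are closed under sums, products, Adams operations and limits.

\section{Graph sums and wall-crossing}\label{sec:graphs}

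\subsection{Graphs with an automorphism}
A \emph{graph} $\Gamma$ is finite and possibly disconnected. It has a set $V$ of vertices with labels $g(v),d(v)\geq0$, a set $H$ of half-edges paired into edges, and a set of legs. Put $h(\Gamma)=\sum g(v)$ and $d(\Gamma)=\sum d(v)$. A vertex is \emph{contracted} if $d(v)=0$ and \emph{rational} if $g(v)=0$. Its \emph{valence} counts half-edges but not legs.

A \emph{pair} $(\Gamma,\gamma)$ is a graph with an automorphism, which may permute the legs. Sums over pairs run over isomorphism classes. The \emph{type} of a pair without legs consists of $d(\Gamma)$, $h(\Gamma)$ and the cycle types of $\gamma$ on $V$ and on $H$. There are finitely many pairs of each type.

We need unstable graphs, so we rigidify all components. Let $\mathcal N_0=\operatorname{Spec}\C$, $\mathcal N_1=\M_{1,1}$ and $\mathcal N_g=\M_g$ for $g\geq2$. Each carries a curve of genus $g$. Let $G_g$ be the identity component of the automorphism group of this unpointed curve, and put $G_\Gamma=\prod_vG_{g(v)}$.

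\begin{defn}
The stack $\M_\Gamma$ parametrizes curves $C_v\in\mathcal N_{g(v)}$, distinct points of $C_v$ indexed by the half-edges and legs at $v$, and a map from the glued curve to $X$ of degree $d(v)$ on $C_v$. We set
\[ I(\Gamma,\gamma;f)=\frac{\omega(\Gamma,\gamma)}{|\Aut(\Gamma,\gamma)|}\int_{\M_\Gamma,\gamma}\frac{f}{[G_\Gamma]},\qquad \omega(\Gamma,\gamma)=\prod_{o}\big(1-\bbL^{-|o|}\big), \]
where $o$ runs over the $\gamma$-orbits of edges. Replacing maps by prestable quasimaps with base points of length at most $1/\ve$ gives a stack $\Q_\Gamma\supset\M_\Gamma$ and an expression $I^{\rm qm}(\Gamma,\gamma;f)$.
\end{defn}

The stacks $\Q_\Gamma$ are of finite type, and a quasimap is constant on a component of degree zero \cite[\S3.2]{CKM}. Let $U\to\M_\Gamma$ be the smooth locus of the universal curve. By (T1) and (T2), the sum of $I(-;1)$ over all ways of adding legs of cycle type $\sigma$ to a pair without legs is
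\begin{equation}\label{eq:legs}
I(\Gamma,\gamma;c_\sigma[U])/z_\sigma,
\end{equation}
where $z_\sigma$ is the order of the centralizer of $\sigma$.

\subsection{Removing the stability condition}
Fix $g\geq0$ and $d>0$. In this subsection all graphs are connected, of genus $g$ and degree $d$. By (T3), the coefficient of $p_\sigma$ in $\sQ_{g,d}$ is the sum of $\omega^{-1}I^{\rm qm}(\Gamma,\gamma;1)$ over the $\ve$-stable pairs whose legs have cycle type $\sigma$.

Call a graph \emph{trimmed} if it has no contracted rational vertex of valence one, and let $\mathsf T_{g,d}$ be the contribution of the trimmed graphs to $\sQ_{g,d}$. Replacing each maximal contracted rational tree by a leg gives, as in \cite{GP} and \cite[\S5.2]{KS},
\begin{equation}\label{eq:pleth}
\sQ_{g,d}=\mathsf T_{g,d}\circ\Big(p_1+\frac{\partial}{\partial p_1}\sum_{n\geq3}\e^{\bbS_n}(\Mbar_{0,n})\Big).
\end{equation}
This plethysm is universal and invertible.

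A \emph{bridge} is a contracted rational vertex of valence two. A \emph{light tail} is a rational vertex of valence one with $0<d(v)\leq1/\ve$. For a set $S$ of light tails, let $U_S\to\Q_\Gamma$ be the universal curve with the nodes, the base points and the components in $S$ removed.

\begin{lem}\label{lem:unstable}
For $\sigma\in\bbS_n$ with $n\geq2$, the coefficient of $p_\sigma/z_\sigma$ in $\mathsf T_{g,d}$ is
\[ \sum_{(\Gamma,\gamma)}\sum_S(-1)^{|S/\gamma|}\,I^{\rm qm}(\Gamma,\gamma;c_\sigma[U_S]). \]
Here $(\Gamma,\gamma)$ runs over trimmed pairs without legs, and $S$ over $\gamma$-invariant sets of light tails. If $\ve=\infty$, the formula holds for all $n$.
\end{lem}
\begin{proof}
There are finitely many graphs with a given number of bridges, and each bridge lowers $\dim\Q_\Gamma-\dim G_\Gamma$ by one. So the sum converges.

We first allow bridges without legs. These arise by subdividing edges. A bridge contributes the factor $[\Conf_2(\P^1)]/[\mathrm{PGL}_2]$, whose trace is $1/(\bbL-1)$ if the two half-edges are fixed and $1/(\bbL+1)$ if they are exchanged. Insert $l$ bridges in an edge fixed by $\gamma$. The $l+1$ edges and $l$ bridges together contribute
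\[ (1-\bbL^{-1})\Big(\frac{1-\bbL^{-1}}{\bbL-1}\Big)^{l},\qquad (1-\bbL^{-1})\Big(\frac{1-\bbL^{-2}}{\bbL^2-1}\Big)^{l/2},\qquad \frac{1-\bbL^{-2}}{\bbL+1}\Big(\frac{1-\bbL^{-2}}{\bbL^2-1}\Big)^{(l-1)/2}, \]
according as $\gamma$ preserves the direction of the edge, reverses it with $l$ even, or reverses it with $l$ odd. All three equal $(1-\bbL^{-1})\bbL^{-l}$, and the sum over $l$ is $1$. For an orbit of $k$ edges, apply $\psi_k$.

When $n\geq2$ or $\ve=\infty$, the only other way for a trimmed graph to be unstable is to have a light tail without legs. So the coefficient of $p_\sigma$ is the sum of $I^{\rm qm}(\Gamma,\gamma;1)$ over the trimmed pairs with legs of cycle type $\sigma$ in which every light tail has a leg. Apply inclusion--exclusion to the orbits of light tails without legs, and sum over the positions of the legs as in \eqref{eq:legs}.
\end{proof}

\begin{prop}\label{prop:trimmed}
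Suppose that $\sQ_{g,d}$ is matched. Then for every type $\tau$ and every $\psi$-polynomial $\phi$, the sum of $I(\Gamma,\gamma;\phi[U])$ over the trimmed pairs of type $\tau$ is matched.
\end{prop}
\begin{proof}
Terms of Lemma \ref{lem:unstable} with $S=V$ vanish, and we omit them. For the others, put $V_S=V\smallsetminus S$. Then
\[ [U_S]=(1+\bbL)[V_S]-J-[P], \]
where $J=\bigoplus_{v\in V_S}H^1(C_v)$ has rank $2h(\Gamma)$, and $P$ is the finite complement of $U_S$ in $\bigsqcup_{v\in V_S}C_v$.

Consider families $f$ of equivariant classes on the $\Q_\Gamma$, one for each triple $(\Gamma,\gamma,S)$ and each target, which are $O(w)$ for a single $w$. The sum
\[ \Sigma(f)=\sum(-1)^{|S/\gamma|}\,|V_S|\,I^{\rm qm}(\Gamma,\gamma;f) \]
converges. It commutes with termwise limits of sequences which are uniformly $O(w)$. Let $\calA$ be the $\QQ[\bbL^{\pm1}]$-algebra obtained from the $\psi$-polynomials in $[U_S]$ by taking such limits finitely many times.

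For $K\geq2$, the product $N_K\phi$ is a combination of the $c_\sigma$ with $n\geq2$, so Lemma \ref{lem:unstable} applies to it. As $K$ runs through the factorials, $\bbL^{-K}N_K[U_S]$ tends to $|V_S|$. Therefore $\Sigma(\phi[U_S])$ is matched, and so $\Sigma$ is matched on all of $\calA$.

We have $\bbL^{-k}\psi_k[U_S]=\psi_k[V_S]+O(-1)$. By Lemma \ref{lem:hensel}, $\calA$ contains every function of $\psi_k[V_S]$, and hence the indicator of each cycle type on $V_S$. It also contains all $\psi_k(J+[P])$, and so all $\lambda^i(J+[P])$.

Next we show by descending induction on $h\leq g$ that $\calA$ contains the indicator of $h(\Gamma)=h$. By induction it contains the indicator of $h(\Gamma)\leq h$. For such graphs, $\lambda^{2h}J$ equals $\bbL^h$ if $h(\Gamma)=h$ and is zero otherwise. Hence
\[ \bbL^{-h}\lambda^{2h+i}(J+[P])=1_{h(\Gamma)=h}\cdot\lambda^i[P]+O(-1). \]
Lemma \ref{lem:hensel} with $i=0$ completes the induction. The exterior powers of a permutation representation determine the cycle type, so the cases $i>0$ show that $\calA$ contains the indicator of each cycle type on $P$.

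Finally, the subgraph on $V_S$ is connected of genus $g$, so
\[ |P|=2\big(g-h(\Gamma)+|V_S|-1\big)+|S|+\#\{\text{base points}\}. \]
We may assume that $\tau$ is the type of some graph of genus $g$. Let $1_\tau\in\calA$ be the indicator which prescribes $h(\Gamma)$ and the cycle types on $V_S$ and $P$ to be those of $\tau$. It forces $S=\varnothing$ and the absence of base points. So $\Sigma(1_\tau\phi[U_S])$ is $|V|$ times the sum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $d=0$ the spaces of maps and quasimaps coincide. For $d>0$, take $\phi=c_\sigma$ in Proposition \ref{prop:trimmed} and sum over $\tau$. Then apply Lemma \ref{lem:unstable} and \eqref{eq:pleth} with $\ve=\infty$.
\end{proof}

\subsection{Arbitrary graphs}
From now on we assume that $\sQ_{g,d}$ is matched for all $g$ and $d$, and graphs have no legs.

\begin{prop}\label{prop:all}
For every type $\tau$, the sum of $I(\Gamma,\gamma;1)$ over all pairs of type $\tau$ is matched.
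\end{prop}
\begin{proof}
A connected pair of positive degree is obtained from a unique trimmed one by attaching a rooted forest of contracted rational vertices. By \eqref{eq:legs}, the ways of attaching a given forest contribute a universal multiple of $I(\Gamma,\gamma;c_\sigma[U])$, where $(\Gamma,\gamma)$ is the trimmed pair and $\sigma$ is the cycle type on the roots. Proposition \ref{prop:trimmed} therefore handles these pairs. A connected pair of degree zero contributes a universal multiple of $\e(X)$, which is matched because $\Qbar_{0,3}(\X,0)=X$.

A general pair is a disjoint union of pairs in which $\gamma$ cyclically permutes $k$ copies of a connected graph $\Gamma_0$. Such a pair contributes $\frac1k\psi_kI(\Gamma_0,\gamma^k;1)$. By the exponential formula, the sum over all pairs of type $\tau$ is a universal polynomial in the Adams operations of the connected sums.
\end{proof}

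\section{Arrangements of curves}\label{sec:arr}

\subsection{Coincidences of contracted components}
Let $s$ be the equivariant Artin function on $\M_\Gamma$ given by the set of ordered pairs of contracted vertices which map to the same point of $X$. Put $s_a=\psi_as$. At $\gamma$ it counts the pairs fixed by $\gamma^a$.

\begin{lem}\label{lem:coincide}
For every type $\tau$ and all $a_1,\ldots,a_r\geq1$, the sum of $I(\Gamma,\gamma;s_{a_1}\cdots s_{a_r})$ over the pairs of type $\tau$ is matched.
\end{lem}
\begin{proof}
Choose distinct large primes $\ell_i$, and put $K_i=a_i\ell_i$ and $K=\min K_i$. Let $H^+$ consist of two cycles of length $K_i$ for each $i$, and let $\tau^+$ be obtained from $\tau$ by adding $H^+$ to the half-edges. The two halves of an edge have orbits of the same length. So a pair of type $\tau^+$ is a pair $(\Gamma,\gamma)$ of type $\tau$ with extra edges, given by an invariant pairing of $H^+$.

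Fix $(\Gamma,\gamma)$ and the pairing. We must take a trace on the space of injections $H^+\to U$ over $\M_\Gamma$ for which paired points have the same image in $X$. A nontrivial invariant partition of $H^+$ has at most $|H^+|-K/2$ blocks. By (T1), dropping injectivity changes the trace by $O(2|H^+|-K+C)$, with $C$ independent of the primes. The space then becomes a fiber power of $Y=U\times_XU$. The two-dimensional components of $Y$ come from pairs of contracted components with the same image, so $[Y]=\bbL^2s+O(3)$.

The two cycles of length $K_i$ have $2K_i^2$ automorphisms, and there are two kinds of pairings.
\begin{itemize}
\item There are $K_i$ ways to pair one cycle with the other. Each contributes
\[ \psi_{K_i}[Y]=\bbL^{2K_i}\big(s_{a_i}+O(-K_i)\big). \]
Here we use that $\psi_{\ell_i}$ fixes rational characters of $\langle\gamma\rangle$.
\item If $a_i$ is even, each cycle can be paired with itself, in one way. Let $\iota$ exchange the factors of $Y$. Each cycle then contributes $\psi_{K_i/2}$ of the trace of $\iota$ on $[Y]$, which is $\bbL^{K_i}(n_i+O(-K_i/2))$. Here $n_i$ is $\psi_{a_i/2}$ of the trace of $\iota$ on $s$, and does not depend on $\ell_i$.
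\end{itemize}
Put $n_i=0$ if $a_i$ is odd. The new edges multiply $\omega$ by $1+O(-K)$. Dividing the sum for $\tau^+$ in Proposition \ref{prop:all} by $\bbL^{|H^+|}\prod_i(2K_i)^{-1}$, we find that
\[ \sum_{(\Gamma,\gamma)\text{ of type }\tau}I\Big(\Gamma,\gamma;\ \prod_i\big(s_{a_i}+n_i^2/K_i\big)\Big) \]
is matched up to $O(C-K/2)$. Take the part of any fixed weight in the difference of its two values under $\rho$. This is a polynomial in the $1/\ell_i$ which vanishes for all large distinct primes. It is therefore zero, and its constant term gives the lemma.
\end{proof}

A \emph{$\gamma$-set} is a finite set with a permutation, which we again call $\gamma$.

\begin{defn}
Let $T$ be a $\gamma$-set. A \emph{$T$-pair} is a pair with an equivariant map $t$ from its set $V_0$ of contracted vertices to $T$. Let $\M_{\Gamma,T}\subset\M_\Gamma\times\Conf_T(X)$ be the locus where each $v\in V_0$ maps to the point indexed by $t(v)$. Define $I_T(\Gamma,\gamma)$ like $I(\Gamma,\gamma;1)$, using $\M_{\Gamma,T}$ and the automorphisms of the pair over $T$.
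\end{defn}

\begin{lem}\label{lem:T}
Let $W\to T$ be a map of $\gamma$-sets. For every type $\tau$, the sum of $I_T(\Gamma,\gamma)$ over the $T$-pairs of type $\tau$ with $V_0\cong W$ over $T$ is matched.
\end{lem}
\begin{proof}
We may assume $|W|\leq|V|$. Let $T_i$ be the orbits of $T$, of lengths $j_i$. Choose distinct primes $\ell_i$ larger than $d(\Gamma)$, $h(\Gamma)$, $|H|$ and $|T|+2|V|$. Let $\tau^+$ be obtained from $\tau$ by adding the cycles $\widetilde T_i=T_i\times\Z/\ell_i$ to the vertices. In a pair of type $\tau^+$ the new vertices are necessarily isolated, rational and contracted.

Stratify each $\M_\Gamma$ of type $\tau^+$ by the partition of $V_0$ according to images in $X$. By (T1) only invariant partitions matter. Let $u_b$ be the number of ordered pairs of vertices in a common block whose orbit has length $b$, so that $s_a=\sum_{b\mid a}u_b$. Only finitely many sequences $(u_b)$ occur. By Lemma \ref{lem:coincide} and interpolation, the contribution of each sequence is matched.

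Partition $W^+=W\sqcup\bigsqcup_i\widetilde T_i$ by the fibers of its map to $T$. We claim that its sequence $(u_b)$ occurs only for partitions isomorphic to this one. Consider a partition with that sequence. Since $u_b=0$ when $\ell_i\ell_{i'}\mid b$ with $i\neq i'$, no block meets two of the new cycles. Suppose that a block contains $e>0$ elements of $\widetilde T_i$, so that $e\mid j_i\ell_i$. Then $u_{j_i\ell_i}=j_i\ell_i(e+2c)$ for some $0\leq c\leq|V|$, where $V$ refers to $\tau$. Comparison with $W^+$ gives $|e-\ell_i|\leq2|V|$, and hence $e=\ell_i$. So the blocks meeting $\widetilde T_i$ form an orbit of length $j_i$. Each old vertex in these blocks has an orbit of some length $a$ divisible by $j_i$, and the number of such vertices is read off from $u_{a\ell_i}$. The blocks meeting the new cycles therefore form a copy of $W^+$. There are no other blocks, because $\sum_bu_b$ is the same as for $W^+$.

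The contribution of this partition is the sum in the statement, multiplied by a positive rational number and by the factors $\psi_{j_i\ell_i}[\mathrm{PGL}_2]^{-1}$. These are universal and invertible.
\end{proof}

\subsection{Fibers of maps from smooth curves}
Fix $d>0$. Let $\calS_h$ be the stack of finite maps $\nu:C\to X$ of degree $d$, where $C$ is a smooth projective curve, possibly disconnected, and the genera of its components add up to $h$. For a map $A\to T$ of $\gamma$-sets, let $\calS_h(A\to T)$ parametrize in addition maps $A\to C$ and $T\to X$ which form a commutative square with $\nu$. The permutation $\gamma$ acts by relabeling.

\begin{prop}\label{prop:fibers}
The trace $\int_{\calS_h(A\to T),\gamma}1$ is matched.
\end{prop}
\begin{proof}
Stratify by coincidences among the marked points. By (T1), it is enough to treat the open substack $\calS^\circ_h(A\to T)$ on which both maps are injective, for all $A\to T$. Fix $T$. For $\gamma$-sets $A$ and $W$ over $T$, put
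\[ Y_A=\sum_hu^h\int_{\calS_h^\circ(A\to T),\gamma}1,\qquad Z_W=\sum I_T(\Gamma,\gamma)\,y^{|H|/2}u^{h(\Gamma)}. \]
The second sum is over the $T$-pairs of degree $d$ with $V_0\cong W$. It is matched by Lemma \ref{lem:T}.

Let $Z_W^+$ be the contribution of the graphs with no connected component of degree zero. Once its image in $T$ is given, a component of degree zero contributes a universal factor. So $Z_W-Z^+_W$ is a universal linear combination of series $Z^+_{W'}$ with $|W'|<|W|$. By induction, $Z_W^+$ is matched.

A graph contributing to $Z_W^+$ becomes connected when its non-contracted vertices are merged. So it has at least $|W|$ edges. Equality holds exactly when the contracted vertices form a rooted forest, each root is joined by one edge to a non-contracted vertex, and there are no other edges. Let $A\subset W$ be the set of roots. By (T3), the coefficient of $y^{|W|}$ in $Z_W^+$ is
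\[ \sum_Aa_{W,A}(u)\,Y_A, \]
summed over isomorphism classes of $A$ over $T$, with universal power series $a_{W,A}$. An orbit of $k$ rational roots of valence one contributes $(1-\bbL^{-k})/(\bbL^{2k}-\bbL^k)=\bbL^{-2k}$. Thus $a_{W,W}(0)=\bbL^{-2|W|}/|\Aut_T(W)|$, and $a_{W,W}$ is invertible. A second induction shows that $Y_W$ is matched.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $m$ be the Artin function on $\calS_h\times X$ given by the fibers of $\nu$. Let $\calA$ be the closure of the $\QQ[\bbL^{\pm1}]$-algebra generated by the classes $\psi_j\int_X\phi(m)$ on $\calS_h$, for $\psi$-polynomials $\phi$. By (T2), the class $\psi_j\int_X\prod_b\psi_{a_b}m$ is the trace of $\gamma$ on $[\calS_h(A\to T)]$, where $T=\Z/j$ and $A=\bigsqcup_b\Z/ja_b$. Products correspond to disjoint unions. So $\int_{\calS_h}$ is matched on $\calA$, by Proposition \ref{prop:fibers}.

For $a\geq1$, let $X_a\subset X$ be the set of points with exactly $a$ preimages under $\nu$. If $k$ is sufficiently divisible, then $\psi_km$ is the cardinality of the fiber. Hence $\calA$ contains all $\psi_j[X_a]$, as well as all $\psi_j[C]$. Let $j$ run through the factorials. Then $\bbL^{-j}\psi_j[C]$ tends to the number $v$ of components of $C$, and $\bbL^{-j}\psi_j[X_a]$ tends to the number $\delta_a$ of one-dimensional components of $X_a$. Where $\delta_a=0$, the class $\psi_j[X_a]$ tends to $|X_a|$. So any locus in $\calS_h$ obtained by prescribing these numbers has a matched Serre characteristic.

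Consider first tuples of reduced curves $D_1,\ldots,D_r$ with no common components, of degrees $d_i\geq0$ not all zero. To a point $x\in X$ attach the vector $b\in\mathbb N^r$ of the numbers of branches of the $D_i$ at $x$. For $|b|=\sum b_i\geq2$, let $t_b$ be the number of points with vector $b$. Choose an integer $Q$ larger than $\sum d_i$ and than every $|b|$ that occurs on $X$ or $X'$, and put
\[ a_i=Q^r+Q^{i-1},\qquad d=\sum a_id_i. \]
If $|b|<Q$ and $\sum a_ib_i=\sum a_ib'_i$ with $b'\in\mathbb N^r$, then $b'=b$. Indeed, the sum is less than $(|b|+1)Q^r$, so $|b'|\leq|b|$, and we can compare digits in base $Q$.

In $\bigsqcup_h\calS_h$ impose the conditions $\delta_a=0$ for $a\notin\{a_1,\ldots,a_r\}$ and $v=\sum_aa\delta_a$. The second says that each component of $C$ is birational onto its image. So $C$ consists of $a_i$ copies of the normalization of a reduced curve $D_i$, for each $i$, and the $D_i$ have no common components. Our choice of the $a_i$ gives $\deg D_i=d_i$ and $t_b=|X_{\sum a_ib_i}|$. Prescribing these numbers, we obtain a locus whose isomorphism classes of points are in constructible bijection with the tuples having given $d_i$ and $t_b$. The Serre characteristic of this set of tuples is therefore matched.

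For an arbitrary tuple and $\varnothing\neq J\subset\{1,\ldots,r\}$, let $D^J$ be the union of the irreducible curves which lie in $D_i$ exactly when $i\in J$. The $D^J$ have no common components. Their degrees and their numbers $t_b$ determine the sizes of all intersections of the $D_i$. So $\Arr_{\mathbf a}$ is a finite disjoint union of sets of the kind just treated, indexed in the same way for both targets.
\end{proof}

\section{Recovering the Zariski topology}\label{sec:zariski}

From now on $X$ and $X'$ are normal of dimension at least two.

\subsection{Quantifiers over a pseudo-finite field}
A field of characteristic zero is \emph{pseudo-finite} if it has exactly one extension of each finite degree, and every geometrically irreducible variety over it has a rational point. Ultrapowers of such fields are pseudo-finite \cite{Ax}. Fix an $\aleph_1$-saturated pseudo-finite field $F\supset\C$, and a topological generator of its absolute Galois group, called Frobenius.

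An Artin function on $S$ has a value at each point of $S(F)$, given by the trace of Frobenius. These values determine it. Indeed, let a finite group $G$ act on an irreducible complex variety $Y$. Then every element of $G$ is the Frobenius of an $F$-point of $[Y/G]$, because the corresponding twist of $Y_F$ has a rational point.

\begin{lem}\label{lem:exists}
Let $\pi:Z\to S$ be a morphism of varieties and let $\eta$ be an idempotent Artin function on $Z$. There is an idempotent Artin function $\exists\eta$ on $S$ which equals $1$ at $s\in S(F)$ exactly when $\eta=1$ at some $F$-point over $s$. It is the limit of $P_N(\pi_!\eta)$ for suitable $P_N\in\QQ[\bbL^{\pm1}][x]$. The same polynomials can be used for any finite collection of pairs $(\pi,\eta)$.
\end{lem}
\begin{proof}
After stratifying, we may assume that $Z$ is a disjoint union of quotients $Z_i=\widetilde Z_i/G_i$ by free actions of finite groups, and that $\eta$ is given on $Z_i$ by a class function on $G_i$. We may also assume that $\widetilde Z_i\to S$ factors equivariantly through a finite \'etale cover $\Pi_i\to S$, and that the fibers of $\widetilde Z_i\to\Pi_i$ are geometrically irreducible of dimension $e_i$.

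Then $\eta|_{Z_i}$ is pulled back from $[\Pi_i/G_i]$. Let $\theta_i$ be the pushforward of $\eta$ from this stack to $S$. It is an Artin function. Its value at $s$ counts the $F$-points of $[\Pi_i/G_i]$ over $s$ with $\eta=1$, each weighted by the inverse of its number of automorphisms. Every such point lifts to $Z_i(F)$. So we can define $\exists\eta$ as the indicator of the condition that some $\theta_i$ is nonzero.

By \eqref{eq:top}, the contribution of $Z_i$ to $f=\pi_!\eta$ is $\theta_i\bbL^{e_i}+O(2e_i-1)$. The product of $\eta$ with the indicator of $\theta_i=0$ vanishes on $[\Pi_i/G_i]$. By the projection formula, this indicator annihilates the contribution of $Z_i$. Hence $(1-\exists\eta)f=0$, and $\exists\eta$ is a finite sum of idempotents on each of which $f=c\bbL^e+O(2e-1)$, for some $c>0$ and $e\geq0$. Put
\[ P_N(x)=1-\prod_{(c,e)}\Big(1-\frac{x}{c\,\bbL^e}\Big)^{N^{e+1}}, \]
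with the product over any finite set of such $(c,e)$ containing those which occur. Then $P_N(0)=0$. On the part indexed by $(c,e)$, the corresponding factor is $O(-N^{e+1})$. The other factors with $e'\geq e$ are $O(0)$, and those with $e'<e$ are $O(2eN^e)$. So the product tends to zero.
\end{proof}

Let $\Ch_d(X)$ be the locus of reduced curves in the Chow variety of $1$-cycles of degree $d$. For a field $k\supset\C$, let $\mathbf X(k)$ be the many-sorted first-order structure with sorts $\Ch_d(X)(k)$ and relations $\Arr_{\mathbf a}(X)(k)$. Define $\mathbf X'(k)$ in the same language.

\begin{prop}\label{prop:formulas}
For each formula $\varphi$ of this language there is an idempotent Artin function $\eta_\varphi$, on the appropriate product of the $\Ch_d(X)$, which equals $1$ exactly at the tuples satisfying $\varphi$ in $\mathbf X(F)$. The integral of $\eta_\varphi$ is matched. In particular, $\mathbf X(F)$ and $\mathbf X'(F)$ are elementarily equivalent.
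\end{prop}
\begin{proof}
We use induction on the quantifier depth. A quantifier-free formula defines a finite disjoint union of sets $\Arr_{\mathbf a}$, and Theorem \ref{thm:C} applies. A formula of depth $r+1$ is a Boolean combination of quantifier-free formulas and formulas $\exists y\,\varphi_i$ with $\varphi_i$ of depth at most $r$. By Lemma \ref{lem:exists}, $\eta_\varphi$ exists and is a limit of polynomials, the same for both targets, in quantifier-free indicators and the classes $\int_y\eta_{\varphi_i}$. The integral of a monomial in these is the integral attached to a conjunction of formulas of depth at most $r$, in more variables. So it is matched. For a sentence, the integral is its truth value.
\end{proof}

\subsection{From curves to schemes}
Let $k$ be an ultrapower of $F$, and let $\Phi:\mathbf X(k)\to\mathbf X'(k)$ be an isomorphism. For closed subsets $A$ and $B$ of dimension at most one, we have $A\subset B$ if and only if $A\cap B$ and $A$ have the same size. So $\Phi$ induces an isomorphism between the posets of finite intersections of curves in $X_k$ and in $X'_k$. The minimal nonempty intersections are the closed points. Thus $\Phi$ is induced by a bijection of closed points which preserves curves, their degrees, and the degrees of points. Cardinalities below count geometric points.

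\begin{lem}\label{lem:many}
Let $Y$ be a geometrically integral projective variety of dimension $e\geq1$ over a field $k_1$ of characteristic zero. Let $Z\subset Y(k_1)$ be Zariski dense and let $y\in Y(k_1)$. For every $c$ there is a geometrically irreducible curve $D\subset Y$ through $y$ with $|D\cap Z|>c\deg D$.
\end{lem}
\begin{proof}
Choose a finite linear projection $\pi:Y\to\P^e$. The grid $\{1,\ldots,t\}^e$ imposes independent conditions on forms of degree $et$, and is cut out by such forms. By semicontinuity, the forms of degree $et$ through $t^e$ general points have finite base locus. Choose these points in $\pi(Z)$. Multiplying by the quadrics through $\pi(y)$, we get a linear system with finite base locus which separates points away from it. By Bertini's theorem, the pullbacks of $e-1$ general members cut out a geometrically irreducible curve. It contains $y$ and $t^e$ points of $Z$, and its degree is at most $(et+2)^{e-1}\deg Y$. Take $t$ large.
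\end{proof}

\begin{lem}\label{lem:homeo}
The bijection $\Phi$ extends to a homeomorphism $|X_k|\to|X'_k|$.
\end{lem}
\begin{proof}
It suffices to work with closed points. Let $W\subset X_k$ be closed and put $Z=\Phi(W)$. By B\'ezout's theorem there is a constant $c$ such that an irreducible curve $D$ with $|D\cap W|>c\deg D$ lies in $W$. So $Z$ has the same property in $X'_k$.

Let $Z_r$ be the closure of the set of points of $Z$ of degree at most $r$. We claim that $Z_r\subset Z$. Let $y$ be a geometric point on a positive-dimensional geometric component $Y$ of $Z_r$. As $k$ has one extension of each degree, there is a finite extension $k_1$ over which $Y$, $y$ and all points of degree at most $r$ are defined. Lemma \ref{lem:many} gives a curve $D_1\subset Y$ over $k_1$ through $y$, with more than $c[k_1:k]\deg D_1$ points in $Z$. Its image in $X'_k$ has degree at most $[k_1:k]\deg D_1$, and so lies in $Z$. This proves the claim.

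Hence $\Phi(W)=\bigcup_rZ_r$ is a countable union of closed sets. By symmetry, so is each $\Phi^{-1}(Z_r)$. If $W$ is irreducible, it is not a countable union of proper closed subsets, since $k$ is uncountable. So $\Phi(W)=Z_r$ for some $r$. The same argument applies to $\Phi^{-1}$.
\end{proof}

The next proof follows the pencil argument of \cite{KLOS1, KLOS2}. It is short here because $\Phi$ preserves the degrees of points.

\begin{lem}\label{lem:linear}
The homeomorphism $\Phi$ preserves linear equivalence of Weil divisors in both directions.
\end{lem}
\begin{proof}
By symmetry, it is enough to show that $\Phi(\dv f)$ is principal for every rational function $f\neq0$. For a prime divisor $P$, Bertini's theorem gives principal divisors $P+Q-H$ with $P+Q+H$ reduced, where $Q$ and $H$ share no component with any prescribed divisor. So we may assume that $\dv f=D_0-D_\infty$ with $D_0+D_\infty$ reduced. Write $f=(ff_1)/f_1$, where $f_1$ is the ratio of two general sections of a very ample bundle. Treating the two factors separately, we may also assume the following, with $B=D_0\cap D_\infty$.
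\begin{itemize}
\item The sets $D_0\smallsetminus B$ and $D_\infty\smallsetminus B$ are connected and have $k$-points.
\item For some $x\in B$, both $X_k$ and $D_0$ are smooth at $x$, and $X_k'$ is smooth at $\Phi(x)$.
\end{itemize}

Since $D_0$ is smooth at a base point, almost all members $D_t$ of the pencil, for $t\in\P^1(k)$, are geometrically integral. Such a member has dense $k$-points, so $\Phi(D_t)$ does too and is geometrically irreducible. As $k$ is uncountable, some infinite set of the $\Phi(D_t)$ is dense in an irreducible subvariety $T$ of a Chow variety. These divisors are disjoint outside $\Phi(B)$. An intersection of two distinct prime divisors at a smooth point persists under deformation, so a general point of $X_k'$ lies on exactly one integral member of $T$. Thus $T$ is a curve, and its general members are the fibers of a rational map $f':X'_k\dashrightarrow T$. They all pass through the smooth point $\Phi(x)$, so $T$ is rational and $f'$ defines a linear pencil. Its base locus lies in $\Phi(B)$.

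The connected set $\Phi(D_0\smallsetminus B)$ misses infinitely many fibers of $f'$ and has a $k$-point. So $\Phi(D_0)$ is contained in a member $E$ of this pencil. Let $C\subset X_k$ be a general complete intersection curve. It avoids $B$, and $C'=\Phi(C)$ avoids the singular locus of $X'_k$. For almost all $t$ in our infinite set,
\[ C'\cdot E=|C'\cap\Phi(D_t)|=|C\cap D_t|=|C\cap D_0|=|C'\cap\Phi(D_0)|\leq C'\cdot\Phi(D_0). \]
The curve $C'$ meets every prime divisor and is not contained in $E$, so $E=\Phi(D_0)$. Likewise $\Phi(D_\infty)$ is a member of the pencil.
\end{proof}

\begin{thm}[{Koll\'ar--Lieblich--Olsson--Sawin \cite[Main Theorem A, functorial form]{KLOS1}, \cite{KLOS2}}]\label{thm:KLOS}
Let $Y$ and $Y'$ be normal, projective, geometrically integral varieties of dimension at least two over infinite fields. Every homeomorphism $|Y|\to|Y'|$ which preserves linear equivalence of Weil divisors in both directions is induced by an isomorphism of schemes.
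\end{thm}

By Lemmas \ref{lem:homeo} and \ref{lem:linear}, the theorem applies to $\Phi$. Since $\Phi$ also preserves the degrees of curves, it is induced by an automorphism $\beta$ of $k$ together with a $k$-isomorphism
\begin{equation}\label{eq:iso}
(X_k,L)^\beta\cong(X'_k,L').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Take $\rho=P_t$. By Proposition \ref{prop:formulas} and the Keisler--Shelah theorem \cite{She}, the structures $\mathbf X(F)$ and $\mathbf X'(F)$ have isomorphic ultrapowers for some ultrafilter. These are $\mathbf X(k)$ and $\mathbf X'(k)$ for the corresponding ultrapower $k$ of $F$. So we obtain an isomorphism \eqref{eq:iso}.

Let $k_0\subset\C$ be a finitely generated field over which both polarized varieties are defined. The isomorphism is defined over a finitely generated subfield $k_1\subset k$ containing $k_0$ and $\beta(k_0)$. Embed $k_1$ in $\C$ over $k_0$. The composite of $\beta|_{k_0}$ with this embedding extends to an automorphism $\alpha$ of $\C$, and $(X,L)^\alpha\cong(X',L')$.
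\end{proof}

\section{Hodge structures and the field of moduli}\label{sec:hodge}

We now assume the hypothesis of Theorem \ref{thm:A}(2) and take $\rho$ to be the identity. Fix $\alpha\in\Aut(\C)$ as in part (1).

\begin{lem}\label{lem:beth}
Let $D$ and $D'$ be constructible subsets of corresponding products of the $\Ch_d(X)$ and the $\Ch_d(X')$. Suppose that for every ultrapower $k$ of $F$, every isomorphism $\mathbf X(k)\to\mathbf X'(k)$ takes $D(k)$ onto $D'(k)$. Then $\e(D)=\e(D')$.
\end{lem}
\begin{proof}
Consider the Stone space of complete types of the common theory of $\mathbf X(F)$ and $\mathbf X'(F)$. By saturation, the types realized in $D(F)$ and in its complement form two closed sets $A$ and $B$ which cover it. Similarly $D'$ gives $A'$ and $B'$. By the Keisler--Shelah theorem, two tuples of the same type correspond under an isomorphism of ultrapowers. So $A\cap B'=A'\cap B=\varnothing$. It follows that $A=A'$ and $B=B'$, and that these sets are complementary, hence clopen. Thus one formula $\varphi$ defines both $D(F)$ and $D'(F)$. An Artin function is determined by its values, so $\eta_\varphi$ is the indicator of $D$, respectively $D'$. Apply Proposition \ref{prop:formulas}.
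\end{proof}

Choose $m$ and $M$ such that $mL$ gives an embedding of $X$ in $\P^M$. The closed embeddings $i:X\to\P^M$ with $i^*\mathcal O(1)$ numerically equivalent to $mL$ form a scheme of finite type. The Chow points of their images form a constructible subset of a projective space. Let $\Omega(X)$ be its closure. Let $k_X\subset\C$ be the smallest field of definition of $\Omega(X)$, which is generated by the coefficients of a reduced Gr\"obner basis of its ideal. We call $k_X$ the \emph{field of moduli}.

We have $\Omega(X)^\alpha=\Omega(X')$. Likewise, any isomorphism \eqref{eq:iso} gives $(\Omega(X)_k)^\beta=\Omega(X')_k$. By uniqueness of reduced Gr\"obner bases,
\begin{equation}\label{eq:agree}
\beta|_{k_X}=\alpha|_{k_X}.
\end{equation}

\begin{prop}\label{prop:curves}
If $Y\subset\mathbb A^2$ is a closed subvariety defined over $k_X$, then $\e(Y)=\e(Y^\alpha)$.
\end{prop}
\begin{proof}
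Let $n=\dim X$, and consider the embeddings $i$ as above for which $i(X)\cap\{z_0=\cdots=z_{n-1}=0\}$ is finite. For $u\in\mathbb A^1$, put
\[ D_{i,u}=i^{-1}\{z_1=uz_0,\ z_2=\cdots=z_{n-1}=0\}, \]
with its reduced structure. These are curves, and they are distinct for distinct $u$.

Every component of their total space in $X\times\mathbb A^1$ dominates $\mathbb A^1$. So if $D_{i,u}=D_{i',u}$ for infinitely many $u$, then this holds for all $u$. By constructibility, there is an $r$ such that $(D_{i,0},\ldots,D_{i,r})$ determines the whole map $u\mapsto D_{i,u}$, for both $X$ and $X'$. Define
\[ \Delta_Y(X)=\{(D_{i,0},\ldots,D_{i,r},D_{i,u},D_{i,v}) : i\text{ as above},\ (u,v)\in Y\}. \]
This is a constructible subset of a finite union of products of the $\Ch_d(X)$. It is in constructible bijection with $\Delta_0(X)\times Y$, where $0\in\mathbb A^2$ is the origin.

The construction commutes with conjugation and with extension of the ground field. By \eqref{eq:iso} and \eqref{eq:agree}, every isomorphism $\mathbf X(k)\to\mathbf X'(k)$ therefore takes $\Delta_Y(X)(k)$ onto $\Delta_{Y^\alpha}(X')(k)$. Lemma \ref{lem:beth} gives
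\[ \e(\Delta_0(X))\,\e(Y)=\e(\Delta_0(X'))\,\e(Y^\alpha). \]
Taking $Y=0$ shows that the first factors are equal. They are invertible in the completion of $R$, since $\Delta_0(X)$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
For $j\in k_X$, apply Proposition \ref{prop:curves} to an affine Weierstrass curve with invariant $j$. The elliptic curves with invariants $j$ and $\alpha(j)$ then have isomorphic rational Hodge structures, so they are isogenous. By the modular equation, $j$ is integral over $\Z[\alpha(j)]$.

Suppose that $\alpha(a)\neq a$ for some $a\in k_X$. The ring $\Z[a,\alpha(a),(a-\alpha(a))^{-1}]$ is a finitely generated domain of characteristic zero, so it has a homomorphism to some prime field $\mathbb F_p$. Choose an integer $c$ with the same image as $a$, and put $b=a-c$. Then $b\neq0$, since $a\notin\QQ$. The image of $b$ is zero and that of $\alpha(b)$ is not, so the homomorphism extends to $1/\alpha(b)$. Integrality of $1/b$ gives an equation
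\[ 1+c_1b+\cdots+c_lb^l=0,\qquad c_i\in\Z[1/\alpha(b)]. \]
Its image in $\mathbb F_p$ reads $1=0$, a contradiction.

Thus $\alpha$ fixes $k_X$, and $\Omega(X')=\Omega(X)^\alpha=\Omega(X)$. Two dense constructible subsets of this closed set must meet. So there are embeddings of $X$ and $X'$ in $\P^M$, in the numerical classes $mL$ and $mL'$, with the same image. Hence $(X,L)\cong(X',L')$.
\end{proof}

\end{document}
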